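\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage{a4wide}

\title{Smooth rank-one decompositions of positive-definite matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\text{\bf Z}}
\def\R{\text{\bf R}}
\def\F{\text{\bf F}}
\def\E{\mathcal{E}}
\def\arrow{\rightarrow}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Fl}{Fl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\maketitle

This paper solves, in every dimension, the problem of decomposing
positive-definite matrices smoothly and sparsely into integral
matrices of rank one. The problem is to write each positive-definite
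$d \times d$ matrix as
\begin{align*}
D = \sum_e \lambda_e(D) \, ee^t, \qquad e \in \Z^d, \quad \lambda_e(D) \geq 0,
\end{align*}
so that the coefficients depend smoothly on $D$, and the vectors used
for any one $D$ are few and short. These vectors form the {\it
stencil} of $D$. (Section \ref{sect-problem} has the definitions.)
Such decompositions are the basis of monotone finite difference
schemes for anisotropic diffusion. The reduction theory of quadratic
forms provides decompositions with $d(d+1)/2$ vectors, but their
coefficients are only piecewise linear.

We show that differentiability costs exactly $d(d-1)/2$ further
vectors. The number appears for two reasons. It bounds the codimension
of the interior cells in a triangulation of the positive-definite cone
with rays of rank one, and this leads to the construction. It is also
the dimension of the flag manifold of $\R^d$, and this shows that no
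construction can do better.

In the following statement $\kappa(D)$ is the condition number of $D$,
the ratio of its largest eigenvalue to its smallest.

\begin{theorem} \label{theorem-main}
Let $d \geq 2$.

\noindent (1) The positive-definite $d \times d$ matrices have a
decomposition in which every $\sqrt{\lambda_e}$ is a $C^\infty$
function, and the stencil of every $D$ consists of at most $d^2$
vectors, each of length at most $\sqrt{2d \, \kappa(D)}$.

\noindent (2) In any decomposition with differentiable coefficients,
some stencil has at least $d^2$ vectors.

\noindent (3) There are absolute constants $c, \kappa_0>0$ such that
for each $\kappa \geq \kappa_0$, some matrix of condition number
$\kappa$ cannot be decomposed without using a vector of length at
least $c \sqrt{d \kappa}$.
\end{theorem}
We also obtain two variants (Theorem \ref{theorem-variants}). In the
first, each stencil contains a basis of $\Z^d$ with coefficients
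bounded below, at the price of $d$ more vectors. The second has this
property too and is equivariant under $GL(d,\Z)$.

Several special cases and weaker forms of (1) are known. Motzkin and
Wasow \cite{MW} showed that finitely many integer vectors suffice for
all matrices of bounded condition number, and Kocan \cite{Kocan}
estimated their length. For such matrices Krylov \cite{Krylov2008}
obtained coefficients with smooth square roots, using a number of
vectors which grows with the condition number. The partition of unity
argument going back to Nash \cite{Nash} (see \cite{Szekelyhidi}) gives
smooth coefficients on the whole cone with $O(d^4)$ vectors. The
closest work is that of Bonnans, Bonnet and Mirebeau \cite{BBM}, which
builds on Voronoi's first reduction \cite{Voronoi} and on \cite{FM}.
They obtain stencils of radius $O_d(\sqrt{\kappa})$, a Lipschitz
decomposition whose stencils contain a basis for $d \leq 4$, and a
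smooth one for $d=2$. To my knowledge, no smooth decomposition with
these properties was known in general dimension, nor was the least
possible number of vectors.

\section{Decompositions and stencils} \label{sect-problem}

Fix $d \geq 2$. Let $V$ be the space of real symmetric $d \times d$
matrices and $P \subset V$ the open cone of positive-definite
matrices. We put
\begin{align*}
N = \dim V = \frac{d(d+1)}{2}, \qquad m = N-d = \frac{d(d-1)}{2},
\end{align*}
so that $N+m=d^2$. We write $A \preceq B$ if $B-A$ is positive
semidefinite, and $A \prec B$ if it is positive-definite. The extreme
eigenvalues of $D$ are $\mu_{\min}(D)$ and $\mu_{\max}(D)$, the symbol
$A[x]$ stands for $x^tAx$, and $|x|$ is the Euclidean length. Let $\E$
be the set of primitive vectors of $\Z^d$, taken up to sign, and put
$p_e=ee^t$ for $e \in \E$.

A {\it decomposition} on an open set $U \subset P$ is a family of
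functions $\lambda_e: U \arrow [0,\infty)$, indexed by $\E$, such that
each point has a neighbourhood on which all but finitely many
$\lambda_e$ vanish, and
\begin{align} \label{eq-decomp}
D = \sum_{e \in \E} \lambda_e(D) \, p_e \qquad \text{for all } D \in U.
\end{align}
Unless we say otherwise, $U=P$. The {\it stencil} of $D$ is $S(D)=\{e
\, | \, \lambda_e(D)>0\}$. Its {\it size} is its cardinality and its
{\it radius} is the greatest length of its elements. We call a
decomposition continuous or differentiable if all the $\lambda_e$ are.
We call it {\it smooth} if all the $\sqrt{\lambda_e}$ are $C^\infty$
and all the $\lambda_e$ are homogeneous of degree 1.

Given a decomposition, the operator $u \mapsto \Tr(D(x) \nabla^2 u)$
is approximated on the grid $h\Z^d$ by
\begin{align*}
\sum_e \lambda_e(D(x)) \, \frac{u(x+he)-2u(x)+u(x-he)}{h^2}.
\end{align*}
Nonnegativity of the coefficients makes this scheme monotone. The size
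of the stencil governs its cost, and the radius governs its accuracy.
Error estimates need regularity: for instance, Krylov's estimates for
Bellman equations \cite{Krylov2005} assume that the square roots of
the coefficients are Lipschitz. Finally, the scheme should not
decouple along a sublattice of the grid. Adapting the terminology of
\cite{BBM}, we call a decomposition {\it spanning} if there is a
constant $c>0$ such that each $S(D)$ contains a basis of $\Z^d$ whose
coefficients are at least $c \, \mu_{\min}(D)$. The two-dimensional
construction of \cite{BBM} thus leaves the following problem.

\begin{problem} \label{problem}
Find, in every dimension, a smooth spanning decomposition whose
stencils have bounded size and radius $O_d(\sqrt{\kappa(D)})$.
\end{problem}

The group $GL(d,\Z)$ acts on $P$ by $g \cdot D = gDg^t$. A
decomposition is {\it equivariant} if $\lambda_{ge}(g \cdot
D)=\lambda_e(D)$ for all $g$, which means that it does not depend on
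the choice of a basis of the grid. We give two solutions of Problem
\ref{problem}.

\begin{theorem} \label{theorem-variants}
(1) There is a smooth spanning decomposition with stencils of size at
most $d^2+d$ and radius at most $2\sqrt{d \, \kappa(D)}$.

\noindent (2) There is a smooth spanning equivariant decomposition
with stencils of size bounded in terms of $d$ and radius at most
$\sqrt{3d \, \kappa(D)}$.
\end{theorem}
By Theorem \ref{theorem-main} the size in (1) is within $d$ of the
optimum. I do not know whether a smooth spanning decomposition can
always have size exactly $d^2$. Also, these are existence theorems: we
give no bounds for the derivatives of the coefficients or for the cost
of computing them.

The effect of differentiability on stencils comes from one
observation. Call a finite set $S \subset \E$ {\it full} if the
matrices $p_e$ with $e \in S$ span $V$. A full set has at least $N$
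elements.

\begin{lemma} \label{lemma-full}
Every stencil of a differentiable decomposition is full.
\end{lemma}
{\bf Proof:} If $e \notin S(D)$ then $\lambda_e$ has a minimum at $D$,
so its derivative vanishes there. Differentiating the locally finite
sum (\ref{eq-decomp}) in a direction $H \in V$ therefore expresses $H$
as a linear combination of the $p_e$ with $e \in S(D)$. QED Lemma
\ref{lemma-full}

\medskip

{\bf Examples.} Take $d=2$ and $D = \left( \begin{smallmatrix} a & b
\\ b & c \end{smallmatrix} \right)$ near the identity. For any number
$s$ we have
\begin{align*}
D = (a-s) \, p_{(1,0)} + (c-s) \, p_{(0,1)} + \frac{s+b}{2} \, p_{(1,1)}
+ \frac{s-b}{2} \, p_{(1,-1)}.
\end{align*}
The choice $s=|b|$ gives Selling's classical decomposition. It uses at
most three vectors, but its stencil is not full on the wall $b=0$, and
it is not differentiable there. Replacing $|b|$ by a slightly larger
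differentiable function removes the corner, and brings in all four
vectors near the wall. Two walls never meet inside $P$ when $d=2$. For
larger $d$ they do, and the difficulty is to round off all the corners
at once without accumulating too many vectors.

The second example shows why the two parts of Theorem
\ref{theorem-variants} cannot be merged. Let $d=8$ and let $D^{-1}$ be
a Gram matrix of the lattice $E_8$. In an equivariant decomposition
$S(D)$ is invariant under the Weyl group. The stabiliser of a nonzero
vector is a proper parabolic subgroup, so it has index at least 240.
Hence $S(D)$ has size at least 120, whereas $d^2+d=72$.

\section{Voronoi cells and the radius}

This section concerns a single matrix, so regularity plays no part. We
find the order of magnitude of the radius which is needed, as a
function of both $d$ and $\kappa$. The upper bound comes from the
divergence theorem on a Voronoi cell, a computation familiar from
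finite volume methods \cite{EGH}.

\begin{lemma} \label{lemma-voronoi}
Let $D \in P$ and let $b_1,\ldots,b_d$ be a basis of $\Z^d$. Then $D$
is a nonnegative combination of the matrices $p_e$ with $e \in \E$ and
\begin{align*}
D^{-1}[e] \leq D^{-1}[b_1] + \cdots + D^{-1}[b_d].
\end{align*}
In particular, $D$ is a nonnegative combination of the $p_e$ with
$|e|^2 \leq d \, \kappa(D)$.
\end{lemma}
{\bf Proof:} Give $\R^d$ the inner product $\langle x,y \rangle =
x^tD^{-1}y$, with norm $\| \cdot \|$, and use it to measure volumes and
areas. Let $K$ be the Voronoi cell of $0$ in the lattice $\Z^d$. Each
facet of $K$ has the form $F_e = K \cap (K+e)$ with $e \in \Z^d$, and
has outward unit normal $e/\|e\|$. The map $x \mapsto e-x$ preserves
$F_e$, so the centroid of $F_e$ is $e/2$. In particular $e/2 \in K$.
This forces $e$ to be primitive, for if $e=ke'$ with $k \geq 2$ then
$e/2$ is closer to $e'$ than to $0$.

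For $u \in \R^d$ and a linear form $f$, the divergence theorem for the
vector field $x \mapsto f(x)u$ gives
\begin{align*}
\vol(K) \, f(u) = \sum_{F_e} \area(F_e) \, \frac{f(e)}{2} \,
\frac{\langle e,u \rangle}{\|e\|}.
\end{align*}
Since $f$ and $u$ are arbitrary, this says that
\begin{align*}
D = \sum_{F_e} \frac{\area(F_e)}{2 \|e\| \vol(K)} \, ee^t.
\end{align*}

By rounding successively along the Gram--Schmidt vectors of the basis,
starting with the last, we see that every point of $\R^d$ is within
distance $\frac12 (\sum \|b_i\|^2)^{1/2}$ of the lattice. As $0$ is a
nearest lattice point to $e/2$, we get $\|e\|^2 \leq \sum \|b_i\|^2$.
For the standard basis this yields $|e|^2 \leq \mu_{\max}(D) \Tr D^{-1}
\leq d \, \kappa(D)$. QED Lemma \ref{lemma-voronoi}

\medskip

For the lower bound we need a large subspace containing no sparse
vectors, even approximately. One is provided by Kashin's theorem
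\cite{Kashin}.

\begin{theorem}[Kashin] \label{theorem-kashin}
There is an absolute constant $\gamma \in (0,1]$ such that every $\R^n$
has a subspace $W$ of dimension at least $n/2$ with $\sum_i |w_i| \geq
\gamma \sqrt{n} \, |w|$ for all $w \in W$.
\end{theorem}

\begin{proposition} \label{prop-radius}
There are absolute constants $c,\kappa_0>0$ with the following
property. For each $\kappa \geq \kappa_0$ there is a matrix $D \in P$
with $\kappa(D)=\kappa$ which is not a nonnegative combination of the
$p_e$ with $|e| < c\sqrt{d\kappa}$.
\end{proposition}
{\bf Proof:} Let $n = \lfloor d/2 \rfloor$, take $W \subset \R^n$ as
in Theorem \ref{theorem-kashin}, and put $\delta=\gamma/4$. We first
check that
\begin{align} \label{eq-sparse}
\dist(y,W) \geq \delta |y| \qquad \text{if } y \in \Z^n \text{ and }
|y| \leq \tfrac12 \gamma \sqrt{n}.
\end{align}
Since $y$ is integral, $\sum |y_i| \leq |y|^2 \leq \frac12 \gamma
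\sqrt{n} \, |y|$. So for $w \in W$ we have
\begin{align*}
\gamma \sqrt{n} \, (|y|-|y-w|) \leq \sum |w_i| \leq
\tfrac12 \gamma \sqrt{n} \, |y| + \sqrt{n} \, |y-w|,
\end{align*}
and (\ref{eq-sparse}) follows.

Put $K=8/\delta^2$ and $\kappa_0=1+2K$, and define $T \geq 1$ by
$\kappa = 1+K(T^2+1)$. Write vectors of $\R^d$ as $(x,y,z)$ with $x,y
\in \R^n$ and $z \in \R^{d-2n}$. Let $w^1,\ldots,w^r$ be an orthonormal
basis of $W$, let $v_i=(Tw^i,w^i,0)$, and set
\begin{align*}
D = I + K \sum_{i=1}^r v_iv_i^t.
\end{align*}
Then $\kappa(D)=\kappa$. Define $Q \in V$ by
\begin{align*}
Q[(x,y,z)] = \dist(y,W)^2 + |y-x/T|^2 - \delta^2|y|^2.
\end{align*}
We have $\Tr Q \leq 3n$ and $Q[v_i]=-\delta^2$, so $\Tr(QD) \leq 3n -
8r <0$.

Any expression of $D$ as a nonnegative combination of the $p_e$
therefore involves a vector $e=(x,y,z)$ with $Q[e]<0$. By
(\ref{eq-sparse}) this vector has $|y| > \frac12 \gamma \sqrt{n}$. It
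also has $|y-x/T| < \delta|y| \leq |y|/2$, so $|x| > \frac14 \gamma T
\sqrt{n}$. Since $n \geq d/3$ and $T^2 \geq \kappa/(3K)$, we can take
$c = \gamma/(12\sqrt{K})$. QED Proposition \ref{prop-radius}

\section{The flag manifold and the size of stencils}

We turn to the lower bound $d^2$. If the eigenvalues of a matrix are
widely separated, then its stencil determines its flag of eigenspaces,
up to a small error and a bounded number of choices. So the stencils
give a fine cover of the flag manifold. The multiplicity of this cover
is at most the number of different sizes that stencils can have, and
we compare it with the dimension.

The {\it multiplicity} of a cover is the largest number of its members
with a common point. We use the following form of Lebesgue's covering
theorem; see \cite{Engelking}.

\begin{theorem}[Lebesgue] \label{theorem-lebesgue}
Let $M$ be a compact manifold of dimension $m$, with a metric inducing
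its topology. There exists $\epsilon_0>0$ such that every finite cover
of $M$ by open sets of diameter less than $\epsilon_0$ has
multiplicity at least $m+1$.
\end{theorem}

Let $\Fl$ be the manifold of complete flags $F=(F_1 \subset \cdots
\subset F_{d-1})$ in $\R^d$. It is compact of dimension $m=d(d-1)/2$.
We define the distance from $F$ to $F'$ as the maximum, over $j$, of
the angle between the lines $\bigwedge^j F_j$ and $\bigwedge^j F'_j$ in
$\bigwedge^j \R^d$. For $t>1$, let $D_t(F) \in P$ be the matrix with
eigenvalues $t^{d-1},\ldots,t,1$ whose first $j$ eigenvectors span
$F_j$ for each $j$. It depends continuously on $F$.

\begin{lemma} \label{lemma-flags}
Let $t>2^d$ and $\theta = \arcsin \sqrt{2^d/t}$. Let $S$ be a set of at
most $k$ vectors in $\R^d$. Then the set of flags $F$ such that
$D_t(F)$ is a nonnegative combination of the $ee^t$ with $e \in S$ is
a union of at most $2^{kd}$ sets of diameter at most $2\theta$.
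\end{lemma}
{\bf Proof:} Suppose $D=D_t(F) = \sum_{e \in S} c_e \, ee^t$ with $c_e
\geq 0$, and fix $j$ with $1 \leq j \leq d-1$. For a $j$-element subset
$J \subset S$, let $c_J$ be the product of the $c_e$ and $e_J$ the
exterior product of the $e$, over $e \in J$. The Cauchy--Binet formula
says that
\begin{align*}
\textstyle \bigwedge^j D = \sum_J c_J \, e_Je_J^t.
\end{align*}
A unit vector $\omega \in \bigwedge^j F_j$ is an eigenvector of
$\bigwedge^j D$ for its largest eigenvalue $\mu$. There are fewer than
$2^d$ other eigenvalues, and each is at most $\mu/t$. Therefore
\begin{align*}
\sum_J c_J \left( |e_J|^2 - (e_J \cdot \omega)^2 \right)
= \Tr {\textstyle \bigwedge^j} D - \mu
\leq \frac{2^d}{t} \Tr {\textstyle \bigwedge^j} D
= \frac{2^d}{t} \sum_J c_J |e_J|^2.
\end{align*}
The last sum is positive. So there is a subset $J=J_j$ for which $e_J$
is nonzero and spans a line at angle at most $\theta$ from
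$\bigwedge^j F_j$. There are at most $2^{kd}$ possible sequences
$(J_1,\ldots,J_{d-1})$, and two flags giving the same sequence are at
distance at most $2\theta$. QED Lemma \ref{lemma-flags}

\medskip

The point of the lemma is that its bounds are independent of the
vectors in $S$.

\begin{theorem} \label{theorem-lower}
There is a number $\kappa_d$, depending only on $d$, such that every
differentiable decomposition on the open set $\{ D \in P \, | \,
\kappa(D) < \kappa_d \}$ has a stencil of size at least $d^2$.
\end{theorem}
{\bf Proof:} Let $\epsilon_0$ be given by Theorem
\ref{theorem-lebesgue} for $\Fl$. Put $L=2^{d^3}$, choose $t>2^d$ so
large that the angle $\theta$ of Lemma \ref{lemma-flags} satisfies
$4L\theta<\epsilon_0$, and put $\kappa_d=t^d$. The decomposition is
then defined at all the matrices $D_t(F)$. Suppose that all their
stencils have size less than $d^2=N+m$. By Lemma \ref{lemma-full} each
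size is one of the $m$ numbers $N,\ldots,N+m-1$.

By compactness and local finiteness, only finitely many stencils occur
among the $D_t(F)$. For each such stencil $S$ let
\begin{align*}
Z_S = \{ F \in \Fl \, | \, S(D_t(F))=S \}.
\end{align*}
Let $U_S$ be the open set of flags $F$ such that $\dist(F,Z_S) <
\theta$, and $\dist(F,Z_S) < \dist(F,Z_{S'})$ for each of the other
stencils $S'$ of the same size as $S$. Clearly $U_S$ and $U_{S'}$ are
disjoint if $S \neq S'$ have the same size. Also $U_S$ contains $Z_S$.
Indeed, by continuity of the coefficients, a flag in $Z_S$ has a
neighbourhood on which every stencil contains $S$, and this
neighbourhood misses all the sets $Z_{S'}$ in question. So the $U_S$
form an open cover of $\Fl$ of multiplicity at most $m$.

By Lemma \ref{lemma-flags}, each $U_S$ is a union of at most $L$ open
sets of diameter at most $4\theta$. Merging those which are joined by
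a chain of overlaps, we write $U_S$ as a finite disjoint union of open
sets of diameter at most $4L\theta$. Replacing each $U_S$ by these
pieces does not change the multiplicity of the cover, and this
contradicts Theorem \ref{theorem-lebesgue}. QED Theorem
\ref{theorem-lower}

\medskip

Integrality of the vectors was not used. So the same bound holds for
locally finite decompositions along any fixed family of real
directions, such as those in Nash's argument.

\section{Smoothing and equivariant decompositions}

Next we prove a converse to Lemma \ref{lemma-full}: a continuous
decomposition with full stencils can be made smooth without adding any
vector to any stencil. The same gluing argument, carried out modulo
$GL(d,\Z)$, gives the equivariant decomposition.

A sum of squares of $C^\infty$ functions need not have a $C^\infty$
square root, so we work in a smaller class. Call a $C^\infty$ function
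$f \geq 0$ on a manifold {\it admissible} if, for each partial
derivative $\partial^I$ in a chart and each $\epsilon \in (0,1)$, there
is an estimate $|\partial^I f| \leq C f^{1-\epsilon}$ on every compact
subset of the chart. The standard bump function, equal to
$\exp(-1/(r^2-|x|^2))$ on a ball and zero outside it, is admissible.
Locally finite sums of admissible functions are admissible. So is the
product of an admissible function $f$ with a $C^\infty$ function which
is positive on the support of $f$.

\begin{lemma} \label{lemma-root}
The square root of an admissible function is $C^\infty$.
\end{lemma}
{\bf Proof:} Where $f>0$, a derivative of $\sqrt{f}$ of order $k \geq
1$ is a linear combination of terms $f^{1/2-j} \, \partial^{I_1}f
\cdots \partial^{I_j}f$ with $j \leq k$. Taking $\epsilon=1/(4k)$ shows
that it is locally $O(f^{1/4})$, as is $\sqrt{f}$ itself. At a zero
$x_0$ of $f$ all derivatives of $f$ vanish, so $f^{1/4}=o(|x-x_0|)$.
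Hence each derivative of $\sqrt{f}$, extended by zero, is
differentiable at $x_0$ with derivative zero. The lemma follows by
induction on $k$. QED Lemma \ref{lemma-root}

\medskip

The local pieces to be glued are linear. Suppose that $D_0 = \sum_{e
\in S} c_ep_e$, with $S$ full and all $c_e>0$. The surjection $\R^S
\arrow V$ has a linear right inverse taking $D_0$ to $(c_e)$. In other
words, there are linear forms $\ell_e$ on $V$ with
\begin{align} \label{eq-local}
\sum_{e \in S} \ell_e(D) \, p_e = D \quad \text{for all } D \in V,
\qquad \ell_e(D_0)=c_e.
\end{align}
They are positive near $D_0$. We put $\ell_e=0$ for $e \notin S$.

\begin{proposition} \label{prop-smoothing}
Let $(\nu_e)$ be a continuous decomposition whose stencils are all
full. Then there is a smooth decomposition $(\lambda_e)$ whose stencil
at each $D$ is contained in the stencil of $(\nu_e)$ at $D/\Tr D$.
\end{proposition}
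{\bf Proof:} For each $D_0 \in P$ choose forms as in (\ref{eq-local}),
taking for $S$ the stencil of $(\nu_e)$ at $D_0$ and $c_e=\nu_e(D_0)$.
Choose a neighbourhood of $D_0$ on which $\ell_e$ and $\nu_e$ are both
positive for all $e \in S$. Take a locally finite cover of $P$ by open
balls $B_\alpha$, each with closure in one of these neighbourhoods.
Let $\ell_{\alpha,e}$ be the corresponding forms and $f_\alpha$ the
standard bump function of $B_\alpha$. The functions
\begin{align*}
\lambda'_e = \frac{\sum_\alpha f_\alpha \, \ell_{\alpha,e}}{\sum_\alpha f_\alpha}
\end{align*}
are admissible and form a decomposition. By the choice of
neighbourhoods, $\lambda'_e(D)>0$ implies $\nu_e(D)>0$. Now put
$\lambda_e(D) = (\Tr D) \, \lambda'_e(D/\Tr D)$ and apply Lemma
\ref{lemma-root}. QED Proposition \ref{prop-smoothing}

\medskip

For the equivariant version we recall two classical facts from the
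reduction theory of quadratic forms. The group $\Gamma=GL(d,\Z)$ acts
properly on the hypersurface $P_1 = \{D \in P \, | \, \det D=1\}$. By
Minkowski's lemma its finite subgroups inject into $GL(d,\F_3)$, so
every stabiliser has order at most $q=3^{d^2}$. The quotient
$Y=P_1/\Gamma$ is thus an orbifold of dimension $N-1$. In particular,
every open cover of $Y$ has a locally finite open refinement of
multiplicity at most $N$ \cite{Engelking}.

\medskip

\noindent {\bf Proof of Theorem \ref{theorem-variants} (2):} Let
$\beta(D)$ be the minimum of $\sum_i D^{-1}[b_i]$ over all bases
$(b_i)$ of $\Z^d$. This function is continuous, $\Gamma$-invariant and
homogeneous of degree $-1$, and $\beta(D) \leq d/\mu_{\min}(D)$.

Fix $D_0 \in P_1$ and a basis $(b_i)$ attaining $\beta_0=\beta(D_0)$.
Since $p_b \preceq D_0^{-1}[b] \, D_0$ for every vector $b$, the matrix
\begin{align*}
D' = D_0 - \frac{1}{2\beta_0} \sum_i p_{b_i}
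\end{align*}
satisfies $\frac12 D_0 \preceq D' \preceq D_0$. Let $E$ be the set of
$e \in \E$ with $D_0^{-1}[e] < 3\beta_0$; it contains the $b_i$. By
Lemma \ref{lemma-voronoi}, every $X$ with $\frac25 D_0 \prec X \prec
\frac65 D_0$ is a nonnegative combination of the $p_e$ with $e \in E$.
These matrices $X$ form a neighbourhood of $D'$. So $E$ contains a
full set $B$ of size $N$, and for small $\epsilon>0$ Carath\'eodory's
theorem writes $D'-\epsilon \sum_{e \in B} p_e$ as a nonnegative
combination of $N$ of the $p_e$ with $e \in E$. Altogether $D_0 =
\sum_{e \in S} c_ep_e$, where $S \subset E$ is full of size at most
$2N+d$, all $c_e$ are positive, and $c_{b_i} \geq 1/(2\beta_0)$.

Take forms $\ell_e$ as in (\ref{eq-local}). Choose a relatively compact
open neighbourhood $W$ of $D_0$ in $P_1$, meeting $g \cdot W$ only
when $g$ fixes $D_0$, on which
\begin{align} \label{eq-open}
\ell_e(D)>0 \ \text{ and } \ D^{-1}[e] < 3\beta(D) \quad (e \in S),
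\qquad \ell_{b_i}(D) > \frac{1}{3\beta(D)} \quad (1 \leq i \leq d).
\end{align}
As $D_0$ varies, the images of the sets $W$ cover $Y$. Take a locally
finite open refinement $(Y_\alpha)$ of multiplicity at most $N$. For
each $\alpha$ choose a set $W$ whose image contains $Y_\alpha$, let
$\ell_{\alpha,e}$ be its forms, and let $W_\alpha$ be the part of $W$
lying over $Y_\alpha$. The sets $g \cdot W_\alpha$, indexed by the
pairs $(g,\alpha)$, form a locally finite cover of $P_1$ of
multiplicity at most $Nq$.

Shrink $(Y_\alpha)$ to a cover by compact sets $K_\alpha \subset
Y_\alpha$. Let $f_\alpha$ be a finite sum of bump functions supported
in $W_\alpha$, such that the image of $\{f_\alpha>0\}$ contains
$K_\alpha$. For $D \in P_1$ put
\begin{align*}
\lambda_e(D) = \frac{\sum_{g,\alpha} f_\alpha(g^{-1} \cdot D) \,
\ell_{\alpha,g^{-1}e}(g^{-1} \cdot D)}{\sum_{g,\alpha} f_\alpha(g^{-1} \cdot D)},
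\end{align*}
and extend to $P$ by homogeneity. This is an equivariant
decomposition, and it is smooth by Lemma \ref{lemma-root}. Its
stencils have size at most $Nq(2N+d)$. By (\ref{eq-open}) and the
invariance of $\beta$, each $e \in S(D)$ satisfies
\begin{align*}
|e|^2 \leq \mu_{\max}(D) \, D^{-1}[e] < 3 \mu_{\max}(D) \beta(D) \leq 3d \, \kappa(D).
\end{align*}
Finally, at each point some pair $(g,\alpha)$ contributes at least a
fraction $1/(Nq)$ of the denominator. The corresponding basis $(gb_i)$
has coefficients at least $1/(3Nq\beta(D)) \geq \mu_{\min}(D)/(3Nqd)$,
so the decomposition is spanning. QED Theorem \ref{theorem-variants}
(2)

\section{Triangulations of the positive-definite cone}

It remains to construct a continuous decomposition with full stencils
of size at most $d^2$. We start from a subdivision of $P$ into
rational simplicial cones, which gives stencils of size at most $N$.
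These fail to be full on the lower-dimensional cones, and we repair
this with a reserve of at most $m$ short vectors. For a single matrix
this is the familiar way of proving a bound of Steinitz type from
Carath\'eodory's theorem, as in the previous proof. What is new is
that the reserves for different cones can be chosen nested.

Enumerate $\E$ as $e_1,e_2,\ldots$ in order of nondecreasing length,
and let $C_n$ be the cone generated by $p_{e_1},\ldots,p_{e_n}$. By
Lemma \ref{lemma-voronoi}, each open set $\{\kappa(D)<K\}$ lies in some
$C_n$, so the interiors of the $C_n$ cover $P$. Let $\Sigma_n$ be the
{\it placing triangulation} of $C_n$ \cite[Section 4.3]{DRS}. It is
obtained from $\Sigma_{n-1}$ by joining $p_{e_n}$ to the cones visible
from it, or to all cones if $p_{e_n}$ is outside the span of $C_{n-1}$.
We need only that $\Sigma_n$ is a simplicial fan with support $C_n$,
that its rays are spanned by matrices among $p_{e_1},\ldots,p_{e_n}$,
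and that it contains $\Sigma_{n-1}$.

Let $\Sigma$ be the union of the $\Sigma_n$. We identify a cone of
$\Sigma$ with the finite subset of $\E$ which generates it. If a cone
of $\Sigma$ meets $\Int C_n$, then so does its relative interior, and
hence the cone belongs to $\Sigma_n$. Thus $\Sigma$ is locally finite
on $P$.

Each $X \in P$ lies in the relative interior of a unique cone
$\tau(X)$, and so has a unique expression
\begin{align*}
X = \sum_{e \in \tau(X)} a_e(X) \, p_e, \qquad a_e(X)>0.
\end{align*}
Put $a_e(X)=0$ for $e \notin \tau(X)$. The functions $a_e$ are linear on
each cone, so they form a locally Lipschitz decomposition. Since $X$
has rank $d$ and the cones are simplicial, we have
\begin{align} \label{eq-cellsize}
d \leq |\tau(X)| \leq N.
\end{align}
If $X \in C_n$ then $\tau(X) \in \Sigma_n$, so Lemma \ref{lemma-voronoi}
gives
\begin{align} \label{eq-cellradius}
|e|^2 \leq d \, \kappa(X) \qquad \text{for all } e \in \tau(X).
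\end{align}

The reserve is provided by the next lemma.

\begin{lemma} \label{lemma-reserve}
There are locally Lipschitz functions $r_e: P \arrow [0,\infty)$,
identically zero unless $|e| \leq \sqrt{2}$, such that for every $X \in
P$ the set $R(X)=\{e \, | \, r_e(X)>0\}$ has at most $m$ elements and
$\tau(X) \cup R(X)$ is full.
\end{lemma}
{\bf Proof:} For $\tau \in \Sigma$, let $R_\tau$ be the set of those
$e_i$ for which $p_{e_i}$ is not in the linear span of
\begin{align*}
\{ p_e \, | \, e \in \tau \} \cup \{ p_{e_1},\ldots,p_{e_{i-1}} \}.
\end{align*}
The vectors of length at most $\sqrt{2}$ form a full set, so $R_\tau$
consists of such vectors. By construction the $p_e$ with $e \in \tau
\cup R_\tau$ form a basis of $V$, and $|R_\tau|=N-|\tau|$. It is also
clear from the definition that
\begin{align} \label{eq-nested}
\tau \subset \tau' \quad \text{implies} \quad R_{\tau'} \subset R_\tau.
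\end{align}

For each $\tau \in \Sigma$ with $|\tau| \geq d$ define
\begin{align*}
\chi_\tau(X) = \max \Big\{ 0, \ \min_{e \in \tau} a_e(X) -
\max_{e \notin \tau} a_e(X) \Big\}.
\end{align*}
If $\chi_\tau(X)>0$ then $\tau \subset \tau(X)$, so these functions
form a locally finite family, and each is locally Lipschitz. Let $r_e$
be the sum of the $\chi_\tau$ over those $\tau$ with $|\tau| \geq d$
and $e \in R_\tau$.

Fix $X$. The cones $\tau$ with $\chi_\tau(X)>0$ form a chain, since
vectors $e \in \tau \setminus \tau'$ and $e' \in \tau' \setminus \tau$
would give $a_e(X)>a_{e'}(X)>a_e(X)$. By (\ref{eq-cellsize}) the chain
contains $\tau(X)$. If $\tau_0$ is its smallest member, then
$R(X)=R_{\tau_0}$ by (\ref{eq-nested}). This set has $N-|\tau_0| \leq m$
elements and contains $R_{\tau(X)}$. QED Lemma \ref{lemma-reserve}

\medskip

Adding the reserve to the decomposition of $X$ changes the matrix
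being decomposed. We compensate by moving $X$.

\begin{proposition} \label{prop-continuous}
There is a continuous decomposition whose stencils are full, of size
at most $d^2$, and of radius at most $\sqrt{2d \, \kappa(D)}$.
\end{proposition}
{\bf Proof:} Put $A(X)=\sum_e r_e(X)p_e$. This matrix is positive
semidefinite, and $A$ is Lipschitz on compact subsets of $P$. For $D
\in P$ let $I_D \subset P$ be the compact set of matrices $X$ with
$\frac12 D \preceq X \preceq D$. Choose a continuous function
$\epsilon: P \arrow (0,\infty)$ such that, for every $D$, the map $X
\mapsto \epsilon(D)A(X)$ has Lipschitz constant at most $\frac12$ on
$I_D$ and satisfies $\epsilon(D)A(X) \preceq \frac12 D$ there. Any small
enough constant works near a given $D$, so such a function exists by a
partition of unity.

The map $X \mapsto D-\epsilon(D)A(X)$ is then a contraction of $I_D$
into itself. Let $X(D)$ be its unique fixed point. If $D_j \arrow D$ in
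$P$, then the sequence $X(D_j)$ is bounded, and each of its limit
points is a fixed point in $I_D$. So $X(D)$ is continuous in $D$. Put
\begin{align*}
\nu_e(D) = a_e(X(D)) + \epsilon(D) \, r_e(X(D)).
\end{align*}
These functions are continuous and form a locally finite family, and
\begin{align*}
\sum_e \nu_e(D) \, p_e = X(D) + \epsilon(D)A(X(D)) = D.
\end{align*}
The stencil of $D$ is $\tau(X(D)) \cup R(X(D))$. By Lemma
\ref{lemma-reserve} and (\ref{eq-cellsize}) it is full, of size at most
$N+m=d^2$. Since $X(D) \in I_D$ we have $\kappa(X(D)) \leq 2\kappa(D)$,
so the bound on the radius follows from (\ref{eq-cellradius}) and Lemma
\ref{lemma-reserve}. QED Proposition \ref{prop-continuous}

\medskip

All the parts of Theorem \ref{theorem-main} are now in place. Applying
Proposition \ref{prop-smoothing} to the decomposition of Proposition
\ref{prop-continuous} gives a smooth decomposition with the same
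bounds on size and radius, because $\kappa$ is invariant under
scaling. This is part (1). Part (2) follows from Theorem
\ref{theorem-lower}, and part (3) is Proposition \ref{prop-radius}. QED
Theorem \ref{theorem-main}

\medskip

To deduce Theorem \ref{theorem-variants} (1), let $(\lambda_e)$ be the
smooth decomposition just constructed, and put $s(D)=1/(2\Tr D^{-1})$.
This function is $C^\infty$ and homogeneous of degree 1, and
\begin{align*}
\frac{\mu_{\min}(D)}{2d} \leq s(D) \leq \frac{\mu_{\min}(D)}{2}.
\end{align*}
So $D-s(D)I$ lies in $P$ and has condition number at most $2\kappa(D)$.
Take the coefficients $\lambda_e(D-s(D)I)$, and add $s(D)$ to those of
the $d$ coordinate vectors. These $d$ coefficients become strictly
positive, so their square roots are still $C^\infty$. The result is a
smooth spanning decomposition, with stencils of size at most $d^2+d$
and radius at most $2\sqrt{d \, \kappa(D)}$. QED Theorem
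\ref{theorem-variants} (1)

\end{document}
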